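# Simply connected inflexible manifolds from dimension eight on: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Amann's theorem that simply connected inflexible manifolds exist in all large dimensions, including his conclusions on irreducibility, primeness and infinitude. We prescribe only the homotopy in degrees two and three, together with the fundamental class. The degree $\delta$ of a self-map then satisfies $\delta^w=\delta^{w+1}$. The method also lowers the dimension bound from 921 to 8, which is optimal.

## 1. Introduction

Manifolds are smooth, closed, connected and oriented. Cohomology has rational coefficients. A manifold is:

- *inflexible* if all its self-maps have degree $-1$, $0$ or $1$, and *flexible* otherwise;
- *irreducible* if it is not a product of two manifolds of positive dimension;
- *prime* if every connected sum decomposition has a homotopy sphere as one summand.

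Homotopy spheres have to count as trivial summands, since $M\cong (M\#\Sigma)\#(-\Sigma)$ in high dimensions.

### Previous results

The first simply connected inflexible manifolds, of dimensions 208 and 228, come from Arkowitz and Lupton [2]. Crowley and Löh [6] found examples of dimensions 64 and 108 and studied their products and connected sums. Further families, including highly connected ones, appear in [3, 5]. The lowest dimension I know of in the literature is 64. The main theorem of Amann [1] covers all large dimensions.

**Theorem (Amann [1, Theorem 1]).** *In each dimension $231+4i$, $i\ge0$, there is an irreducible, prime, simply connected inflexible manifold. In each dimension at least $921$ there are infinitely many simply connected inflexible manifolds.*

By separate constructions, Amann also obtains irreducible, prime, simply connected manifolds with no self-map of negative degree in every dimension at least 70 [1, Theorem 3].

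### New results

Both of these theorems are contained in the following one.

**Theorem A.** *Let $n=8$ or $n\ge10$. There are infinitely many irreducible, prime, simply connected $n$-manifolds such that*

1. *every self-map of one of them has degree $0$ or $1$;*
2. *every map between two different ones has degree $0$.*

*In particular, they are pairwise not homotopy equivalent.*

Sections 2–4 prove Theorem A. Section 5, which is not needed for Amann's theorems, settles the remaining dimensions.

**Theorem B.** *For $n\geq 2$, simply connected inflexible $n$-manifolds exist if and only if $n\ge8$. In each such dimension there are infinitely many homotopy types of them.*

The independent result of [1] on flexibility of biquotients is not discussed here.

### What is simpler

The earlier constructions start from an elliptic Sullivan algebra patterned on that of [2]. One proves ellipticity, analyses the endomorphisms, and realises the entire algebra by the Sullivan–Barge theorem. Amann's proof also computes a volume form, proves a theorem on products to reach all dimensions, and invokes a theorem on connected sums to obtain infinitely many examples.

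We use a single kind of relation, $du_{ij}=x_ix_j$, whose automorphisms can be read off at once. Rigidity comes from choosing the fundamental class to be nonzero on cocycles of two different weights. Surgery on spheres of dimension at most three then produces the manifold. We need neither ellipticity, nor the Sullivan–Barge theorem, nor any theorem on the inflexibility of products or connected sums.

Several ingredients have precedents. Incompatible weights underlie the examples of [2], where they occur in the differential. Describing a manifold by a truncated minimal model and a fundamental class goes back to Kreck and Triantafillou [10], and is used in dimension eight by Nagy and Nordström [14]. For $n=8$, our cocycle $q$ is the Massey-type product of Fernández and Muñoz [8]. Obtaining primeness by passing to a connected summand follows [1].

## 2. Prescribing the fundamental class

Let $X$ be simply connected with finite Betti numbers. Write $A_X$ for the subalgebra of its minimal Sullivan model generated in degrees 2 and 3. It is closed under $d$ and contains every element of degree at most 3. The basic theory of minimal models [7, §§12, 15] gives the following facts.

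**(M1)** A map $X\to Y$ induces a morphism $A_Y\to A_X$ compatible with the induced map on cohomology. This morphism is an isomorphism if the map is an isomorphism on $\pi_2\otimes\mathbb Q$ and $\pi_3\otimes\mathbb Q$.

**(M2)** We have $A_X^2=H^2(X)$, the space of cocycles in $A_X^3$ is $H^3(X)$, and $H^4(A_X)\to H^4(X)$ is injective. If $H^2(X)=H^3(X)=0$, then $A_X=\mathbb Q$.

**(M3)** $A_{X\times Y}=A_X\otimes A_Y$.

Let $A$ be a minimal Sullivan algebra with finitely many generators, all of degree 2 or 3. Let $\alpha\colon A^n\to\mathbb Q$ be a linear form that vanishes on coboundaries. A simply connected $n$-manifold $M$ **realises** $(A,\alpha)$ if there are an identification $A_M=A$ and a constant $\kappa\neq0$ with

$$\int_M z=\kappa\,\alpha(z)\qquad\text{for every cocycle } z\in A^n .$$

Here $\int_M$ denotes evaluation on the fundamental class.

**Lemma 1.** *If $n\ge8$, every such pair $(A,\alpha)$ is realised.*

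*Proof.* We use two classical facts.

- For any space $B$, framed bordism satisfies $\Omega_n^{\mathrm{fr}}(B)\otimes\mathbb Q\cong H_n(B;\mathbb Q)$ via the fundamental class (Pontryagin–Thom and Serre [15]).
- If $2k<n$, any element of $\pi_k$ of a stably parallelisable $n$-manifold is represented by an embedded $S^k\times D^{n-k}$ on which surgery preserves stable parallelisability [9, §5].

Let $B$ be a simply connected space with minimal model $A$ [7, §17], and regard $\alpha$ as an element of $H_n(B;\mathbb Q)$. By the first fact there is a map $p\colon M\to B$ from a stably parallelisable manifold such that $p_*[M]$ is a positive multiple of $\alpha$. Taking the connected sum of the components makes $M$ connected.

For $k=2,3$, take further connected sums with finitely many maps of the form $S^k\times S^{n-k}\to S^k\to B$. This makes $p$ surjective on $\pi_k\otimes\mathbb Q$ and leaves $p_*[M]$ unchanged.

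Now kill the kernel of $\pi_k(p)$ for $k=1,2,3$ in turn. It is finitely generated: for $k=1$ it is $\pi_1(M)$, and afterwards $M$ is simply connected. Perform surgery on one generator of the kernel, with trace $W$ and result $M'$. Then $p$ extends over $W$, and

$$M\cup e^{k+1}\simeq W\simeq M'\cup e^{n-k}.$$

Since $n-k\ge5$, we have $\pi_i(M')=\pi_i(W)$ for $i\le3$. So the surgery divides $\pi_k$ by the chosen element and leaves the lower homotopy groups unchanged. It preserves $p_*[M]$ and does not shrink the images of $\pi_2(p)$ and $\pi_3(p)$.

After finitely many surgeries, $M$ is simply connected and $p$ is an isomorphism on $\pi_2\otimes\mathbb Q$ and $\pi_3\otimes\mathbb Q$. Apply (M1). ∎

## 3. The examples and their mapping degrees

Let $n=8$ or $n\ge10$. Define $r$ and $m\ge4$ by

$$r=4,\quad n=2m\quad(n\text{ even}),\qquad\qquad r=5,\quad n=2m+3\quad(n\text{ odd}).$$

Let $A$ be the free graded commutative algebra on generators $x_1,\dots,x_r$ of degree 2 and $u_{ij}=u_{ji}$ ($i\ne j$) of degree 3, with

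$$dx_i=0,\qquad du_{ij}=x_ix_j .$$

The differential is injective on $A^3$. Every monomial in a coboundary contains two different variables $x_i,x_j$. Looking at the coefficients of the squares $x_k^2$ therefore gives:

> $(*)$ If $a,b\in A^2$ and $ab$ is a coboundary, then no $x_k$ occurs in both $a$ and $b$.

Define

$$q=x_1^{m-4}\,\frac{d(u_{1r}\cdots u_{r-1,r})}{x_r}
=x_1^{m-4}\sum_{i=1}^{r-1}(-1)^{i-1}x_i\,u_{1r}\cdots\widehat{u_{ir}}\cdots u_{r-1,r}.$$

This element has degree $2m+3(r-4)=n$. It is a cocycle, because $x_rq$ is a cocycle and $x_r$ is not a zero divisor.

For each increasing sequence of primes $c=(c_1<\dots<c_r)$, define $\alpha_c\colon A^n\to\mathbb Q$ on the monomial basis by

$$
\begin{aligned}
\alpha_c(x_i^m)&=c_i &&\text{if $n$ is even},\\
\alpha_c(x_i^mu_{kl})&=c_i &&\text{if $n$ is odd and $i,k,l$ are distinct},\\
\alpha_c(x_1^{m-3}u_{2r}\cdots u_{r-1,r})&=1 &&\text{in both cases},
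\end{aligned}
$$

and by zero on all other monomials. Each listed monomial involves only one of the variables $x_i$, so $\alpha_c$ vanishes on coboundaries. Also $\alpha_c(q)=1$. By Lemma 1, $(A,\alpha_c)$ is realised.

To see the reason for this choice, give $x_i$ weight 1 and $u_{ij}$ weight 2. The monomials in the first two lines then have weight $w=\lceil n/2\rceil$, whereas $q$ has weight $w+1$. The primes serve to exclude permutations of the variables and to distinguish the examples.

**Proposition 2.** *Let $M$ realise $(A,\alpha_c)$, let $M'$ realise $(A,\alpha_{c'})$, and let $f\colon M\to M'$ have nonzero degree. Then $c=c'$. If $M=M'$, then $\deg f=1$.*

*Proof.* By (M1), $f$ induces a morphism $\varphi\colon A\to A$ with

$$\alpha_c(\varphi z)=\delta\,\alpha_{c'}(z)\qquad\text{for every cocycle } z\in A^n, \tag{1}$$

where $\delta=(\kappa'/\kappa)\deg f\ne0$. For a self-map we use the same identification on both sides, so that $\delta=\deg f$.

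*Step 1: $\varphi$ permutes and rescales the generators.* By Poincaré duality $f^*$ is injective, so the $r$ elements $\varphi(x_i)$ are nonzero. By $(*)$ they involve pairwise disjoint sets of the $r$ variables. Hence there are a permutation $\sigma$ and numbers $\lambda_i\in\mathbb Q^\times$ with

$$\varphi(x_i)=\lambda_ix_{\sigma(i)},\qquad \varphi(u_{ij})=\lambda_i\lambda_j\,u_{\sigma(i)\sigma(j)} .$$

The second formula follows from the first because $d$ is injective on $A^3$.

*Step 2: the cocycles of weight $w$.* We claim that

$$\lambda_i^w\,c_{\sigma(i)}=\delta\,c_i'\qquad\text{for all } i. \tag{2}$$

If $n$ is even, apply (1) to $x_i^m$. If $n$ is odd, apply (1) to the cocycles

$$x_i^{m-1}(x_iu_{kl}-x_ku_{il}),\qquad i,k,l\text{ distinct}.$$

This gives $\lambda_i^m\lambda_k\lambda_l\,c_{\sigma(i)}=\delta c_i'$. Given $l\neq l'$, choose $i,k$ outside $\{l,l'\}$ and compare the two equations to get $\lambda_l=\lambda_{l'}$. Since $w=m+2$, this proves (2).

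For $i\ne j$, equation (2) gives

$$\Big(\frac{\lambda_i}{\lambda_j}\Big)^{w}=\frac{c_i'\,c_{\sigma(j)}}{c_j'\,c_{\sigma(i)}} .$$

Each prime occurs on the right with exponent between $-2$ and $2$, and $w\ge4$. So the right side equals 1. As $c_i'\neq c_j'$, it follows that $c_i'=c_{\sigma(i)}$. Both sequences are increasing, so $\sigma=\mathrm{id}$ and $c=c'$. Now (2) says that $\lambda_i^w=\delta$ for all $i$.

*Step 3: the cocycle of weight $w+1$.* Applying (1) to $q$ gives

$$\delta=\lambda_1^{m-3}\,\lambda_2\cdots\lambda_{r-1}\,\lambda_r^{r-2}.$$

The right side has $m+2r-7=w+1$ factors. Raising to the $w$-th power yields $\delta^w=\delta^{w+1}$, so $\delta=1$. ∎

## 4. Irreducibility and primeness

Every $M$ realising $(A,\alpha_c)$ has $H^3(M)=0$ by (M2), and $\int_Mq\ne0$.

**Lemma 3.** *Every manifold realising $(A,\alpha_c)$ is irreducible.*

*Proof.* Suppose that $M=M_1\times M_2$ with both factors of positive dimension. Write $x_i=a_i+b_i$ with $a_i\in H^2(M_1)$ and $b_i\in H^2(M_2)$. We may assume $a_1\ne0$. For $j\ne1$ we have $x_1x_j=0$ in $H^4(M)$, so the Künneth formula gives

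$$a_1\otimes b_j+a_j\otimes b_1=0 .$$

If $b_1\ne0$, then every $x_j$ lies in the span of $a_1$ and $b_1$, contradicting $r\ge4$. So $b_1=0$, and then every $b_j=0$. Thus $H^2(M_2)=0$. Also $H^3(M_2)=0$, so $A=A_{M_1}$ by (M2) and (M3). The nonzero class $[q]$ is then pulled back from $H^n(M_1)=0$, a contradiction. ∎

**Lemma 4.** *Some prime manifold realises $(A,\alpha_c)$.*

*Proof.* Let $\nu(M)$ be the number of summands in a decomposition of $\bigoplus_{0<i<n}H_i(M;\mathbb Z)$ into indecomposable cyclic groups. It is additive under connected sum. Choose a realisation $M$ with $\nu(M)$ minimal, and suppose that $M=M_1\#M_2$. Both summands are simply connected and have $H^3=0$.

Up to homotopy, $Y=M_1\vee M_2$ is obtained from $M$ by attaching an $n$-cell. So the pinch map $M\to Y$ identifies $A_Y$ with $A$. The inclusions $M_s\subset Y$ induce morphisms $\psi_s\colon A\to A_{M_s}$, and for cocycles $z\in A^n$ we have

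$$\int_Mz=\int_{M_1}\psi_1z+\int_{M_2}\psi_2z. \tag{3}$$

We may therefore assume $\psi_1(q)\ne0$.

Then $\psi_1(x_i)\neq0$ for every $i$. Indeed, if $\psi_1(x_i)=0$, each $\psi_1(u_{ij})$ is closed, hence zero by (M2). Every monomial of $q$ contains $x_i$ or some $u_{ij}$, so $\psi_1(q)$ would vanish.

Write $x_i=a+b$ in $H^2(Y)=H^2(M_1)\oplus H^2(M_2)$. Since $ab=0$ in $H^4(Y)$, (M2) and $(*)$ show that $a=0$ or $b=0$. We have just seen that $a\ne0$. Thus every $x_i$ lies in $H^2(M_1)$, and $H^2(M_2)=0$.

It follows that $A_{M_2}=\mathbb Q$, so the last term of (3) vanishes. Moreover, $M_1\subset Y$ is an isomorphism on rational homology through degree 3. By the rational relative Hurewicz theorem it is surjective on $\pi_2\otimes\mathbb Q$ and $\pi_3\otimes\mathbb Q$. It is also injective on these groups, since $M_1$ is a retract of $Y$.

Hence $\psi_1$ is an isomorphism, and $M_1$ realises $(A,\alpha_c)$. Minimality gives $\nu(M_2)=0$, so $M_2$ is a homotopy sphere. ∎

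**Proof of Theorem A.** For each of the infinitely many sequences $c$, choose a prime realisation of $(A,\alpha_c)$ by Lemma 4. It is irreducible by Lemma 3. Proposition 2 gives both statements about degrees. ∎

## 5. The remaining dimensions

To prove Theorem B it remains to treat $n=9$ and $n\le7$.

### Dimension nine

Take the algebra $A$ with $r=5$ and adjoin closed generators $a_1,a_2,a_3$ of degree 3. Let $\alpha$ equal 1 on the monomials

$$a_1a_2a_3,\qquad x_i^3a_i\quad(i=1,2,3),\qquad x_i^3u_{kl}\quad(i=4,5;\ i,k,l\text{ distinct}),$$

and 0 on all other monomials of degree 9. It vanishes on coboundaries, so Lemma 1 gives a realisation $M$.

A self-map of degree $\delta\ne0$ induces a morphism $\varphi$ with $\alpha(\varphi z)=\delta\alpha(z)$ on cocycles. As in Step 1 above, $\varphi$ permutes and rescales the $x_i$. It suffices to show that an iterate of the map has degree 1, so we may assume $\varphi(x_i)=\lambda_ix_i$. The elements $\varphi(a_i)$ and $\varphi(u_{kl})-\lambda_k\lambda_lu_{kl}$ are closed, so they are linear combinations of $a_1,a_2,a_3$. We evaluate on three kinds of cocycles.

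1. Take $x_i^2(x_iu_{kl}-x_ku_{il})$ with $i\in\{4,5\}$ and $i,k,l$ distinct. The form $\alpha$ kills all terms of its image that involve an $a_j$, so $\lambda_i^3\lambda_k\lambda_l=\delta$. The case $i=4$ gives $\lambda_1=\lambda_2=\lambda_3=\lambda_5$, and the case $i=5$ gives $\lambda_1=\lambda_4$. Call the common value $\lambda$. Then $\delta=\lambda^5$.
2. The cocycles $x_j^3a_i$ with $i,j\le3$ now give $\varphi(a_i)=\lambda^2a_i$.
3. The cocycle $a_1a_2a_3$ gives $\delta=\lambda^6$.

Hence $\lambda=\delta=1$, and $M$ is inflexible. The connected sums of $M$ with copies of $S^4\times S^5$ realise the same pair, by (M1) applied to the collapse maps onto $M$. They are distinguished by their fourth Betti numbers.

### Dimensions at most seven

A connected commutative differential graded algebra has *positive weights* if it has a second multiplicative grading that is preserved by $d$ and is positive in positive degrees. We quote three results.

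- If a simply connected manifold of positive dimension has a simply connected model with positive weights, then its minimal model has positive weights [4, Proposition 3.4], and the manifold is flexible [12, Corollary 4.1].
- Simply connected manifolds of dimension at most 6 are formal [13].
- Every simply connected $n$-manifold has a finite-dimensional model $P$ with $P^0=\mathbb Q$ and $P^1=0$, in which all products $P^k\times P^{n-k}\to P^n\cong\mathbb Q$ are perfect pairings [11].

For $n\le6$, use the cohomology algebra as a model, with weight equal to degree. This case is known; compare [6].

For $n=7$, take $P$ as above, so that $P^6=0$. Let $Z^k\subset P^k$ denote the cocycles. Choose a complement $C$ of $dP^2$ in $P^3$, and let $D=C^\perp\subset P^4$. For $y\in P^4$ and $x\in P^2$ we have $dy\cdot x=-y\cdot dx$, because $yx=0$. Therefore $Z^4=(dP^2)^\perp$ and $P^4=Z^4\oplus D$.

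The inclusion of the subalgebra

$$\mathbb Q\oplus Z^2\oplus C\oplus P^4\oplus P^5\oplus P^7\subset P$$

is a quasi-isomorphism. In this subalgebra $D\oplus dD$ is an acyclic ideal, since $D\cdot C=0$ and $D\cdot Z^2=dD\cdot Z^2=0$. The quotient is thus again a model of the manifold. Its differential can be nonzero only from degree 3 to degree 4, and the product of any two elements of odd degree vanishes. Giving degree $k$ the weight $\lceil k/2\rceil$ therefore defines positive weights. So the manifold is flexible, which completes the proof of Theorem B. ∎
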